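\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mlin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Pseudospectrum enclosures from coercivity and consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short and self-contained proof is given for the theorem of Frommer,
  Jacob, Vorberg, Wyss and Zwaan which encloses the pseudospectrum of a
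  Hilbert space operator by means of numerical ranges of resolvents of its
  discretizations. The proof consists of one coercivity argument and one
  limit of Rayleigh quotients. It gives the original constants and shows
  that the discrete resolvents need not be uniformly bounded at the shifts.
  For uniform approximations the same estimate yields the explicit starting
  index, without an auxiliary space.
\end{abstract}

\section{Introduction}

The pseudospectrum of a non-normal operator $A$ describes how far its
spectrum can move under small perturbations. In infinite dimensions one
usually has numerical access only to matrices $A_n$ approximating $A$. It is
therefore useful to have sets which are built from $A_n$ and which provably
contain the $\eps$-pseudospectrum $\sigma_\eps(A)$ of the operator itself.
General background can be found in \cite{TE}.

Hochstenbach, Singer and Zachlin \cite{HSZ08} located the eigenvalues of a
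matrix with the help of the numerical ranges $W((A-s)^{-1})$. Frommer, Jacob,
Vorberg, Wyss and Zwaan \cite{FJVWZ} developed this idea for pseudospectra of
closed operators; see also the thesis \cite{Vorberg}. Their two main results
are the enclosure
\begin{equation}\label{eq:main1}
  \sigma_\eps(A)\subset\bigcap_{s\in S}
  \left[\bigl(B_{\delta(s)}(W((A-s)^{-1}))\bigr)^{-1}+s\right]
\end{equation}
with an explicit radius $\delta(s)$, see \cite[Theorem~2.2]{FJVWZ}, and its
discrete counterpart
\begin{equation}\label{eq:main2}
  \sigma_\eps(A)\subset\bigcap_{j=1}^m
  \left[\bigl(B_{\delta_j}(W((A_n-s_j)^{-1}))\bigr)^{-1}+s_j\right]
\end{equation}
for $\delta_j>\delta(s_j)$ and large $n$, see \cite[Theorem~3.6]{FJVWZ}. In
the latter it is assumed that the $A_n$ approximate $A$ strongly and satisfy
the stability condition
\begin{equation}\label{eq:stab}
  \sup_{n\in\N}\|(A_n-s_j)^{-1}\|<\infty,\qquad j=1,\dots,m.
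\end{equation}

The proof of \eqref{eq:main1} in \cite{FJVWZ} bounds $A-\lambda$ from below
outside the enclosure, with a separate Neumann series argument for $\lambda$
near the shift. Surjectivity of $A-\lambda$ is then obtained topologically,
from the convexity of the numerical range, the connectedness of the complement
of a bounded convex set, and the fact that boundary points of the spectrum are
approximate eigenvalues. For \eqref{eq:main2}, strong approximation is first
characterized by stability and consistency, using the uniform boundedness
principle. This characterization and \eqref{eq:stab} give strong convergence
of the shifted inverses, from which the approximation of the numerical ranges
is derived. We know of no later simplification of these proofs.

In this note we prove both results without any of these tools.
Section~\ref{sec:coerc} treats \eqref{eq:main1}. There we bound the
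\emph{quadratic form} of the bounded operator $I-(\lambda-s)(A-s)^{-1}$ from
below, which gives injectivity, surjectivity and the norm of the inverse at
once. Section~\ref{sec:strong} treats \eqref{eq:main2}. There we approximate
the \emph{solution} $u$ of $(A-s)u=x$ and only afterwards define the discrete
right-hand side. No estimate for $(A_n-s)^{-1}$ is then needed, and
\eqref{eq:stab} can be dropped. Section~\ref{sec:unif} is a supplement, in
which we recover the explicit starting index of
\cite[Proposition~4.8]{FJVWZ} in a stronger form.

The individual ingredients are known. The invertibility argument is that of
the Lax--Milgram lemma \cite{LM}; compare also the classical resolvent bound
by the numerical range \cite[Theorem~V.3.2]{Kato}. The points at which the
form of an operator function takes small values make up the
$\eps$-pseudonumerical range of Engstr\"om and Torshage \cite{ET}, which was
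studied further by Gerhat and Tretter \cite{GT};
Proposition~\ref{prop:key} is an inclusion of this type. Writing the numerical
range of an inverse as a set of quotients which contain no inverse is familiar
from the harmonic Rayleigh--Ritz method, see \cite{HSZ07} and the work of
Manteuffel and Starke reviewed there. From \cite{FJVWZ} itself we take the
trial vectors $u_n$ (Lemma~3.1 there), the finite covering of the numerical
range (Lemma~3.4), and the idea of moving a test vector with controlled
$\|Ax\|$ into the discrete space (Section~4).

Our notation follows \cite{FJVWZ}. By $A:\D(A)\subset H\to H$ we always mean a
closed, densely defined operator on a complex Hilbert space $H\neq\{0\}$, with
spectrum $\sigma(A)$ and resolvent set $\varrho(A)$. Spaces of bounded
operators are written $\mlin(H)$ and $\mlin(H_1,H_2)$. For $E\subset\C$ we put
$B_\delta(E)=\set{z\in\C}{\dist(z,E)<\delta}$ and
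$E^{-1}=\set{1/z}{z\in E,\,z\neq0}$. Thus
\begin{equation}\label{eq:member}
  \lambda\in\bigl(B_\delta(E)\bigr)^{-1}+s
  \quad\Longleftrightarrow\quad
  \lambda\neq s\ \text{ and }\ \dist\Bigl(\frac1{\lambda-s},E\Bigr)<\delta.
\end{equation}

\section{An enclosure using coercivity}\label{sec:coerc}

This section deals with the operator $A$ alone. The \emph{numerical range} of
a bounded operator $T$ and, for $\eps>0$, the \emph{$\eps$-pseudospectrum} of
$A$ are
\begin{align*}
  W(T)&=\set{\iprod{Tx}{x}}{\|x\|=1},\\
  \sigma_\eps(A)&=\sigma(A)\cup
  \set{\lambda\in\varrho(A)}{\|(A-\lambda)^{-1}\|>1/\eps}.
\end{align*}
The only property of $W(T)$ that we need is that $|w|\leq\|T\|$ for
$w\in W(T)$. For $s\in\varrho(A)$ we abbreviate
\[R_s=(A-s)^{-1},\qquad M_s=\|R_s\|,\qquad
  \delta(s)=\frac{\eps M_s^2}{1-\eps M_s}\quad\text{if }\eps M_s<1.\]

In view of \eqref{eq:member} we are looking for $w\in W(R_s)$ close to
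$1/(\lambda-s)$. It is easier to show that $(\lambda-s)w$ is close to $1$ and
to divide afterwards.

\begin{prop}\label{prop:key}
  Let $s\in\varrho(A)$, $\eps>0$ and $\lambda\in\sigma_\eps(A)$. Then some
  $w\in W(R_s)$ satisfies
  \begin{equation}\label{eq:key}
    |1-(\lambda-s)w|<\eps M_s.
  \end{equation}
\end{prop}
\begin{proof}
  Let $T=I-(\lambda-s)R_s\in\mlin(H)$, so that $A-\lambda=T(A-s)$ on $\D(A)$.
  If there is no such $w$, then
  \[\eps M_s\|x\|^2\leq|\iprod{Tx}{x}|\leq\|Tx\|\,\|x\|,\qquad x\in H.\]
  Hence $T$ is injective with closed range. A vector $x$ orthogonal to the
  range has $\iprod{Tx}{x}=0$ and so vanishes. Therefore $T$ is bijective and
  $\|T^{-1}\|\leq1/(\eps M_s)$. But then $A-\lambda$ has the inverse
  $R_sT^{-1}$ of norm at most $1/\eps$, contrary to
  $\lambda\in\sigma_\eps(A)$.
\end{proof}

Division by $\lambda-s$ gives the first of the two enclosures.

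\begin{theo}\label{theo:cont}
  Let $\eps>0$ and $S\subset\varrho(A)$ be such that $\eps M_s<1$ for every
  $s\in S$. Then \eqref{eq:main1} holds.
\end{theo}
\begin{proof}
  For $\lambda\in\sigma_\eps(A)$ and $s\in S$ take $w\in W(R_s)$ satisfying
  \eqref{eq:key}. Then $|\lambda-s|M_s\geq|(\lambda-s)w|>1-\eps M_s>0$. Thus
  $\lambda\neq s$ and
  \begin{equation}\label{eq:divide}
    \Bigl|\frac1{\lambda-s}-w\Bigr|
    =\frac{|1-(\lambda-s)w|}{|\lambda-s|}
    <\eps M_s\cdot\frac{M_s}{1-\eps M_s}=\delta(s).
  \end{equation}
  By \eqref{eq:member} this is the claim.
\end{proof}

This contains \cite[Theorem~2.2]{FJVWZ}, whose hypothesis is
$\eps\sup_{s\in S}M_s<1$.

\section{Enclosures under strong approximation}\label{sec:strong}

We now replace $A$ by matrices on the right-hand side of \eqref{eq:main1}. Let
$0\in\varrho(A)$. For $n\in\N$ let $P_n\in\mlin(H)$ be a possibly oblique
projection onto a finite-dimensional subspace $U_n\subset H$, and let
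$A_n\in\mlin(U_n)$ be invertible. In the terminology of \cite{FJVWZ},
$(P_n,A_n)_{n\in\N}$ \emph{approximates $A$ strongly} if
\begin{equation}\label{eq:strong}
  P_nf\to f\quad\text{and}\quad A_n^{-1}P_nf\to A^{-1}f
  \qquad\text{for every } f\in H.
\end{equation}
We call $s\in\varrho(A)$ an \emph{admissible shift} if $s\in\varrho(A_n)$ for
all large $n$. This merely says that the inverses in \eqref{eq:main2} exist.

\begin{lemma}\label{lem:quot}
  Assume \eqref{eq:strong} and let $s$ be an admissible shift. Then for every
  $w\in W(R_s)$,
  \[\lim_{n\to\infty}\dist\bigl(w,W((A_n-s)^{-1})\bigr)=0.\]
\end{lemma}
\begin{proof}
  Write $w=\iprod{u}{x}$ with $\|x\|=1$ and $u=R_sx\in\D(A)$. By
  \eqref{eq:strong} with $f=Au$,
  \[u_n:=A_n^{-1}P_nAu\to u,\qquad x_n:=(A_n-s)u_n=P_nAu-su_n\to x.\]
  For large $n$ we have $0\neq x_n\in U_n$ and $u_n=(A_n-s)^{-1}x_n$, whence
  \[W((A_n-s)^{-1})\ni\frac{\iprod{u_n}{x_n}}{\|x_n\|^2}
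    \to\iprod{u}{x}=w.\qedhere\]
\end{proof}

Applied to finitely many points, the lemma gives the main theorem. It is
\cite[Theorem~3.6]{FJVWZ} with the hypothesis \eqref{eq:stab} removed.

\begin{theo}\label{theo:main}
  Let $(P_n,A_n)_{n\in\N}$ approximate $A$ strongly and let $s_1,\dots,s_m$ be
  admissible shifts. If $0<\eps<1/M_{s_j}$ and $\delta_j>\delta(s_j)$ for
  $j=1,\dots,m$, then there is $n_0\in\N$ such that \eqref{eq:main2} holds for
  every $n\geq n_0$.
\end{theo}
\begin{proof}
  As there are finitely many shifts, it suffices to treat one of them, say
  $s=s_j$. Put $\eta=(\delta_j-\delta(s))/2$. The set $W(R_s)\subset\C$ is
  bounded, so it has a finite subset $F$ with $W(R_s)\subset B_\eta(F)$. By
  Lemma~\ref{lem:quot}, $F\subset B_\eta(W((A_n-s)^{-1}))$ for all large $n$.
  For these $n$ the triangle inequality gives
  \[B_{\delta(s)}(W(R_s))\subset B_{\delta_j}(W((A_n-s)^{-1})),\]
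  and Theorem~\ref{theo:cont} finishes the proof.
\end{proof}

\begin{remark}
  The assumptions $0\in\varrho(A)$ and \eqref{eq:strong} served only to
  provide, for each $u\in\D(A)$, vectors $u_n\in U_n$ with $u_n\to u$ and
  $A_nu_n\to Au$. Theorem~\ref{theo:main} is therefore valid for every scheme
  with this consistency property.
\end{remark}

Condition \eqref{eq:stab} does not follow from the remaining hypotheses:

\begin{example}
  Take $A=I$ on $\ell^2(\N)$, let $P_n$ be the orthogonal projection onto the
  span of the unit vectors $e_1,\dots,e_n$, and let
  $A_n=\diag(1,\dots,1,2+\frac1n)$. Since
  $\|A_n^{-1}P_nf-P_nf\|\leq|\iprod{f}{e_n}|\to0$, condition
  \eqref{eq:strong} holds. The shift $s=2$ is admissible, so
  Theorem~\ref{theo:main} applies to it for every $0<\eps<1$, although
  $\|(A_n-2)^{-1}\|=n$.
\end{example}

\section{Enclosures under uniform approximation}\label{sec:unif}

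If the inverses converge in norm, then on bounded sets the limit in
Lemma~\ref{lem:quot} can be replaced by an estimate. We keep the setting of
Section~\ref{sec:strong}, with $U_n\neq\{0\}$, and assume in addition that
\[\eta_n:=\|A^{-1}-A_n^{-1}P_n\|\to0.\]
Then $A^{-1}$ is a norm limit of operators of finite rank. Hence it is compact,
and every point of $\sigma(A)$ is an eigenvalue. We measure the quality of the
space $U_n$ by
\[\theta_n:=\sup_{\|f\|\leq1}\dist(A^{-1}f,U_n).\]
Note that $\theta_n\leq\eta_n$, because $A_n^{-1}P_nf\in U_n$, and recall that
$M_0=\|A^{-1}\|$.

\begin{prop}\label{prop:unif}
  Let $r>0$, $0<\eps<1/M_0$ and $\delta>\delta(0)$. For every $n$ with
  \begin{equation}\label{eq:index}
    \eta_n+4M_0(r+\eps)\theta_n\leq\delta-\delta(0)
  \end{equation}
  we have
  \[\sigma_\eps(A)\cap\overline{B_r(0)}
    \subset\bigl(B_\delta(W(A_n^{-1}))\bigr)^{-1}.\]
\end{prop}
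\begin{proof}
  Let $\lambda\in\sigma_\eps(A)$ with $|\lambda|\leq r$. Since $\lambda$ is an
  eigenvalue or $\|(A-\lambda)^{-1}\|>1/\eps$, there is a unit vector
  $x\in\D(A)$ with $\|(A-\lambda)x\|<\eps$. For $w=\iprod{A^{-1}x}{x}$ we get
  \[|1-\lambda w|=|\iprod{A^{-1}(A-\lambda)x}{x}|<\eps M_0.\]
  This is \eqref{eq:key} with $s=0$, so $\lambda\neq0$ and
  $|\lambda^{-1}-w|<\delta(0)$ as in \eqref{eq:divide}.

  Because $\|Ax\|\leq r+\eps$, there is $y\in U_n$ with
  $\|x-y\|\leq(r+\eps)\theta_n$. Write $y=\|y\|z$ with a unit vector
  $z\in U_n$. Then $\|y-z\|=\bigl|\|y\|-1\bigr|\leq\|x-y\|$, and hence
  $\|x-z\|\leq2(r+\eps)\theta_n$. Using $P_nz=z$ and \eqref{eq:index} we
  obtain
  \begin{align*}
    |w-\iprod{A_n^{-1}z}{z}|
    &\leq|\iprod{A^{-1}x}{x}-\iprod{A^{-1}z}{z}|+\eta_n\\
    &\leq2M_0\|x-z\|+\eta_n\leq\delta-\delta(0).
  \end{align*}
  Consequently $\dist(\lambda^{-1},W(A_n^{-1}))<\delta$.
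\end{proof}

\begin{remark}
  In \cite[Proposition~4.8]{FJVWZ} the same inclusion is derived with the help
  of an auxiliary Hilbert space $V$, continuously embedded in $H$ and
  containing $\D(A)$. Besides an upper bound on $\delta$, the condition there
  is
  \[\eta_n+C_0(r+\eps)\|A^{-1}\|_{\mlin(H,V)}\|I-P_n\|_{\mlin(V,H)}
    <\delta-\delta(0),\]
  where $C_0=\sup_k\|A_k^{-1}\|\bigl(\|P_k\|+6\|P_k\|^2\bigr)$. This implies
  \eqref{eq:index}. Indeed, $\|P_k\|\geq1$ gives
  $C_0\geq7\sup_k\|A_k^{-1}P_k\|\geq7M_0$, and
  \[\theta_n\leq\|(I-P_n)A^{-1}\|
    \leq\|I-P_n\|_{\mlin(V,H)}\|A^{-1}\|_{\mlin(H,V)}.\]
  So Proposition~\ref{prop:unif} contains that result. Since
  $\theta_n\leq\eta_n$, it also provides a starting index from a bound on
  $\eta_n$ alone.
\end{remark}

\end{document}
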